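# One-dimensional tight-binding models with correlated heavy-tailed diagonal and off-diagonal disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The localization length of a chain with weak correlated site energies and hopping amplitudes is usually written in terms of pair correlators. We prove a more general formula, which allows rare fluctuations of any size and needs no finite variance, and we evaluate it in three cases. The first is disorder obtained by filtering a noise of strength $\sigma$ and tail index $\alpha<2$. The inverse localization length is then $\sigma^\alpha$ times an explicit fractional trace, which interpolates between the pair-correlator formula and the correlated Lloyd model. The second is that of band-limited site energies. There the same trace gives the energy-averaged inverse localization length inside the transparency windows for all $\alpha<4$, $\alpha\ne2$, and shows that the windows close at order $\sigma^\alpha$. The last is strong hopping disorder, whose exact asymptotic law turns out not to depend on the correlations.

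## I. Introduction

Anderson localization [1] is strongest in one dimension, where arbitrarily weak independent disorder confines every state. Transport is then governed by the localization length, or by its inverse, the Lyapunov exponent $\lambda$. The same quantity controls light and sound in layered media.

Spatial correlations can change the energy dependence of $\lambda$ completely. The random dimer has isolated transparent energies [2], and Izrailev and Krokhin showed how to design whole windows in which $\lambda$ vanishes to second order [3]. Tessieri and Izrailev [4] treated chains with site energies $\delta_n$ and hopping amplitudes $1+\epsilon_n$. With the cross-correlator symmetrized, their formula at the energy $E=2\cos\mu$ is

$$
\lambda\simeq\frac1{8\sin^2\mu}\sum_{k=-\infty}^{\infty}\big\langle(\delta_0+E\epsilon_0)(\delta_k+E\epsilon_k)\big\rangle\cos2\mu k . \tag{1}
$$

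For bounded, strongly mixing site energies this was proved by Chulaevsky and Spencer, and completed at the band centre and edges by Sadel and Schulz-Baldes [5]. Inside the windows, terms of fourth and higher order have been studied in [6,7].

These results expand in powers of the disorder and require its moments to exist. For heavy tails, most of what is known concerns independent variables:

- Cauchy site energies give the solvable Lloyd model [8]. Titov and Schomerus studied the wave-function statistics for power-law disorder [9].
- Bienaimé and Texier found, by a concentration expansion, that $\lambda\propto\sigma^\alpha$ for independent impurities of strength $\sigma$ and tail index $\alpha<2$ [10].
- Schulz-Baldes proved a single-impurity formula for dilute independent impurities [11].

With correlations, Lloyd's solution survives for combinations of Cauchy variables with coefficients of one sign [12]. The density of states of more general linear combinations is studied in [13]. To our knowledge, no analogue of (1) has been available for general correlated heavy-tailed disorder.

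Here we derive one. We use the Hamiltonian map of [14], but expand in the reflection amplitude of a whole block of sites. This turns the random-phase picture of [15] into a proof.

The model is defined below. Section II proves the general formula (15). Section III evaluates it for filtered heavy-tailed noise and obtains the closed expression (23). Section IV deals with transparency windows, Section V with strong disorder, and Section VI concludes.

### A. Definition of the model

We take the Schrödinger equation of [4],

$$
\gamma_{n+1}\psi_{n+1}+\gamma_{n-1}\psi_{n-1}=(E-\delta_n)\psi_n,\qquad \gamma_n=1+\epsilon_n, \tag{2}
$$

where $u_n=(\delta_n,\epsilon_n)$ is a real stationary sequence. The $\gamma_n$ may have either sign. For $\phi_n=\gamma_n\psi_n$ one has, without approximation,

$$
\phi_{n+1}+\phi_{n-1}+v_n\phi_n=E\phi_n,\qquad v_n=\frac{\delta_n+E\epsilon_n}{1+\epsilon_n}. \tag{3}
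$$

The Lyapunov exponent is $\lambda=\lim N^{-1}\langle\log\|\mathbf T_N\|\rangle$, where $\mathbf T_N$ is the transfer matrix of (3) over $N$ sites and $\langle\cdot\rangle$ is the disorder average. We write $E=2\cos\mu$ with $0<\mu<\pi$.

Put $|u|=|\delta|+|\epsilon|$. We measure the disorder by a number $\tau$ such that

$$
\langle Y(u_0)^2\rangle\le\tau,\qquad Y(u)=\log(1+|u|)+\log^+\frac1{2|1+\epsilon|}, \tag{4}
$$

and consider families of sequences with $\tau\to0$. Only a logarithmic moment is involved, so very large site energies and almost broken bonds are allowed.

Constants $C$ do not depend on $\tau$, nor on the block length $L$ unless a subscript says so. They are uniform for $E$ in compact subsets of $(-2,2)$.

## II. Correlated disorder of arbitrary amplitude

### A. Classical representation

For a real solution of (3), set $\zeta_n=e^{i\mu}\phi_n-\phi_{n-1}$. Then (3) becomes the kicked-oscillator map

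$$
\zeta_{n+1}=e^{i\mu}\big[\zeta_n+iA_n(\zeta_n-\bar\zeta_n)\big],\qquad A_n=\frac{v_n}{2\sin\mu}. \tag{5}
$$

After removing the free rotation, a finite or summable sequence $u$ acts through the ordered product

$$
\begin{pmatrix}a&b\\ \bar b&\bar a\end{pmatrix}=\cdots M_{n+1}M_n\cdots,\qquad
M_n=1+iA_n\begin{pmatrix}1&-e^{-2i\mu n}\\ e^{2i\mu n}&-1\end{pmatrix}. \tag{6}
$$

Here $|a|^2-|b|^2=1$, the norm of the product is $|a|+|b|$, and $|a|^{-2}$ is the transmission coefficient. Define

$$
F(u)=\log|a|=\tfrac12\log(1+|b|^2),\qquad R=b/a,\qquad S=\sum_nY(u_n).
$$

Since $1+\|M_n-1\|=1+2|A_n|\le e^{CY(u_n)}$, we have

$$
0\le F\le C\min(S,S^2),\qquad |R|\le\tanh(CS),\qquad -\log(1-|R|)\le CS, \tag{7}
$$

$$
a=1+O(S),\qquad b=-i\sum_nA_ne^{-2i\mu n}+O(S^2)\qquad\text{for }S\le1. \tag{8}
$$

We shall also use the Jost–Pais formula [16], which expresses $a$ through the free Green function:

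$$
a=\det(1+Gv),\qquad G_{nm}=\frac{i\,e^{-i\mu|n-m|}}{2\sin\mu}. \tag{9}
$$

In the rest of this Section, $F_L$, $R$ and $S$ refer to the block $u_0,\dots,u_{L-1}$. Since $|a|\le|a|+|b|\le2|a|$, we have $\lambda=\lim\langle F_N\rangle/N$. That limit involves samples much longer than the localization length. Our aim is to replace them by blocks whose length does not depend on $\tau$.

### B. Assumptions on the correlations

Let $d(u,u')=\min(1,|u-u'|)$, and let $\mathcal F_n$ be generated by the $u_m$ with $m\le n$. Call a function $\Phi$ of the block *1-Lipschitz* if $|\Phi(u)-\Phi(u')|\le\sum_nd(u_n,u_n')$. We assume that there is a summable sequence $\rho_m$, independent of $\tau$, such that for all such $\Phi$ and all $L,j\ge1$,

$$
\big\|\langle\Phi\,|\,\mathcal F_{-j}\rangle-\langle\Phi\rangle\big\|_2\le\sqrt\tau\sum_{n=0}^{L-1}\rho_{n+j}. \tag{M}
$$

This is a condition of mixingale type. It holds if the maximal correlation coefficients between $\mathcal F_0$ and $(u_n)_{n\ge m}$ are bounded by a fixed summable sequence. To see this, switch on $u_{L-1},\dots,u_0$ one at a time. The increment of $\Phi$ due to $u_n$ depends only on sites $\ge n$, and is at most $d(u_n,0)\le CY(u_n)$.

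The second assumption excludes resonances:

$$
\langle R^k\rangle=o(\tau)\quad\text{for each }L\text{ and each }k\ge1\text{ with }e^{2ik\mu}=1. \tag{R}
$$

It holds automatically when $\mu/\pi$ is irrational.

### C. Computation of the block-angle correlator

Let $z_n=\bar\zeta_n/\zeta_n$, and let $R_m$ be $R$ evaluated on the block starting at site $m$. Across this block, $\log|\zeta|$ increases by $F+\log|1+R_mz_m|$.

Take $z_0$ uniform on the unit circle and independent of the disorder. The mean value property then gives $\langle\log|\zeta_N/\zeta_0|\rangle=\langle F_N\rangle$ for every $N$. Averaging the increments over $m$, we get the exact identity

$$
L\lambda-\langle F_L\rangle=\overline{\langle\log|1+R_mz_m|\rangle}. \tag{10}
$$

The bar denotes the limit of $N^{-1}\sum_{m<N}$, along a subsequence where necessary. We bound the right side in three steps.

*1. Very strong blocks.* Let $S^T=\sum_n\min(Y(u_n),T)$. Each summand is $C_T$-Lipschitz, so (M) with $L=1$ gives $\operatorname{Var}S^T\le C_TL\tau$. Also $\langle S^T\rangle\le L\sqrt\tau$ and $\langle S-S^T\rangle\le L\tau/T$. For $B>0$,

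$$
S\,1_{S>B}\le2S^T1_{S^T>B/2}+2(S-S^T).
$$

When $L\sqrt\tau\le B/4$, the first term is at most $16(S^T-\langle S^T\rangle)^2/B$. Choosing $T$ large and then $B$ large, we find

$$
\langle S\,1_{S>B}\rangle\le\varepsilon(B)L\tau,\qquad \varepsilon(B)\to0\text{ as }B\to\infty, \tag{11}
$$

where $\varepsilon(B)$ does not depend on $L$.

*2. Decoupling the block from the angle.* By (5), the kick $\Delta_n=z_{n+1}^k-e^{-2ik\mu}z_n^k$ satisfies

$$
|\Delta_n|\le Ck\,d(u_n,0),\qquad \|\Delta_n\|_2\le Ck\sqrt\tau. \tag{12}
$$

It depends only on $z_0$ and $\mathcal F_n$. As in [3], we write the angle as a sum over earlier kicks:

$$
z_m^k=e^{-2ik\mu m}z_0^k+\sum_{j=1}^me^{-2ik\mu(j-1)}\Delta_{m-j}.
$$

Let $\Phi$ be a 1-Lipschitz function of the block at $m$. Applying (M) and the Cauchy–Schwarz inequality to each term gives

$$
\big|\langle\Phi z_m^k\rangle-\langle\Phi\rangle\langle z_m^k\rangle\big|\le Ck\tau r_L,\qquad r_L=\sum_{j\ge1}\min(j,L)\rho_j=o(L). \tag{13}
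$$

Now introduce the cutoff $\theta=\min(1,(B+1-S)_+)$. It is a function of $S^{B+1}$, so it is $C_B$-Lipschitz. On the set $S\le B+1$:

- all partial products in (6) are bounded by $C_B$;
- $|A_n-A_n'|\le C_Bd(u_n,u_n')$;
- $|R|\le\vartheta$ for some $\vartheta=\vartheta(B)<1$.

Hence $\theta R^k$ has Lipschitz constant at most $C_Bk\vartheta^k$, whatever the value of $L$. We apply (13) term by term to

$$
\theta\log|1+Rz|=\operatorname{Re}\sum_{k\ge1}\frac{(-1)^{k-1}}k\,\theta R^kz^k ,
$$

and bound the part containing $1-\theta$ by (7) and (11). With $\varphi(z)=\langle\log|1+Rz|\rangle$ for fixed $z$, the result is

$$
\big|\langle\log|1+R_mz_m|\rangle-\langle\varphi(z_m)\rangle\big|\le C\varepsilon(B)L\tau+C_Br_L\tau. \tag{14}
$$

*3. Harmonics of the angle.* Keep $L$ fixed. By (7),

$$
\sum_{k>k_0}\frac{|R|^k}k\le CS\tanh^{k_0}(CS)\le\varepsilon'(k_0)S^2,\qquad\varepsilon'(k_0)\to0\text{ as }k_0\to\infty.
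$$

Since $\langle S^2\rangle\le L^2\tau$, it is enough to treat each harmonic of $\varphi$ separately. The time average of (12) gives

$$
|1-e^{-2ik\mu}|\;\big|\overline{\langle z_m^k\rangle}\big|\le Ck\sqrt\tau .
$$

For $k\ge2$ we have $|\langle R^k\rangle|\le CL^2\tau$. A non-resonant harmonic therefore contributes $o(\tau)$, and a resonant one does so by (R).

For $k=1$, put $\tilde A_n=A_n1_{|u_n|\le1/2}$. By (7) and (8), $|R+i\sum_n\tilde A_ne^{-2i\mu n}|\le CS^2$ for all $S$. The mean $\langle\tilde A_n\rangle=O(\sqrt\tau)$ does not depend on $n$, and $\sum_ne^{-2i\mu n}$ is bounded. Thus $|\langle R\rangle|\le C\sqrt\tau+CL^2\tau$, and this harmonic contributes at most $C\tau+o(\tau)$.

Inserting these bounds and (14) into (10), we obtain

$$
\limsup_{\tau\to0}\frac1\tau\Big|\lambda-\frac{\langle F_L\rangle}L\Big|\le C\varepsilon(B)+\frac{C_Br_L+C}L .
$$

Let $L\to\infty$ and then $B\to\infty$. This proves that, **under (4), (M) and (R),**

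$$
\boxed{\ \lim_{L\to\infty}\ \limsup_{\tau\to0}\ \frac1\tau\Big|\lambda-\frac{\langle F_L\rangle}{L}\Big|=0.\ } \tag{15}
$$

### D. Discussion of the result

In (15) the disorder is sent to zero first. The leading term of $\lambda$ is therefore determined by scattering from a fixed finite block.

Formula (1) is a special case. Let $u_n=\sigma x_n$, where $x_n$ is centred and has finite variance, summable maximal correlations and a bounded hopping component. Then $\tau=C\sigma^2$ is admissible. By (7), (8) and dominated convergence,

$$
\langle F_L\rangle=\frac1{8\sin^2\mu}\Big\langle\Big|\sum_{n=0}^{L-1}(\delta_n+E\epsilon_n)e^{-2i\mu n}\Big|^2\Big\rangle+o(\sigma^2),
$$

and $\langle R^k\rangle=o(\sigma^2)$ for $k\ge3$. So (R) holds for $E\ne0$, and (15) gives (1) with error $o(\sigma^2)$.

A condition like (R) is needed in general, since dilute strong impurities produce leading-order anomalies at rational $\mu/\pi$ [11].

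## III. Weak disorder with heavy tails

Correlated disorder is commonly produced by filtering independent variables [3]. We take

$$
u_n=\sigma\sum_k\omega_kf_{n-k},\qquad f_n=(g_n,h_n). \tag{16}
$$

The real filter $f\ne0$ decays faster than any power of $|n|$. The $\omega_k$ are independent, with a common bounded even density satisfying $p(x)\sim\frac\alpha2|x|^{-1-\alpha}$ at infinity. We put $\nu(ds)=\frac\alpha2|s|^{-1-\alpha}ds$.

The filter is called *causal* if $f_n=0$ for $n<0$. Every finite filter is causal after a shift. In this Section $0<\alpha<2$.

### A. Reduction to a single pulse

We first check (4) and (M). Truncating each term at modulus 1 and using symmetry gives

$$
\Big\langle\min\Big(1,\Big|\sum_kc_k\omega_k\Big|^2\Big)\Big\rangle\le\sum_k\langle\min(1,c_k^2\omega_k^2)\rangle\le C\sum_k|c_k|^\alpha. \tag{17}
$$

In particular, $\langle\min(t^2,|u_0|^2)\rangle\le C\sigma^\alpha t^{2-\alpha}$ for every $t>0$.

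Next suppose that $|1+\epsilon_0|<t\le1/2$. Then $|\sigma h_k\omega_{-k}|>c(1+|k|)^{-2}$ for some $k$, with an absolute constant $c>0$. In that range the density of $\sigma h_k\omega_{-k}$ is at most $C\sigma^\alpha|h_k|^\alpha(1+|k|)^{2+2\alpha}$. Conditioning on the other variables and summing over $k$ gives

$$
\operatorname{Prob}(|1+\epsilon_0|<t)\le C\sigma^\alpha t. \tag{18}
$$

These two bounds give (4) with $\tau=C\sigma^\alpha$.

For a causal filter, replace the $\omega_k$ with $k\le-j$ by independent copies. The new block $u^*$ has the same law and is independent of $\mathcal F_{-j}$. By (17),

$$
\|d(u_n,u_n^*)\|_2^2\le C\sigma^\alpha\sum_{m\ge n+j}|f_m|^\alpha ,
$$

which implies (M).

The computation of $\langle F_L\rangle$ does not use causality. We need the single-big-jump theorem for moving averages [17]. It states that, for bounded continuous $\Phi$ vanishing near the origin,

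$$
\sigma^{-\alpha}\langle\Phi(u_0,\dots,u_{L-1})\rangle\to\sum_k\int\Phi(sf_{-k},\dots,sf_{L-1-k})\,\nu(ds). \tag{19}
$$

This extends to $\Phi=F_L$. Indeed, by (7) and (17), the region $\max|u_n|<t$ contributes at most $C_Lt^{2-\alpha}$ to the left side. The region $S>B$, which contains all singularities of $F_L$, contributes at most $C_L/B$. We may therefore insert continuous cutoffs, and remove them on the right side by monotone convergence.

To let $L\to\infty$, fix $0<q<\min(1,\alpha)$, and let $f'$ be a restriction of $f$. The first term of $Y$ contributes at most $\min(|s|\|f'\|_q,\,C|s|^q\|f'\|_q^q)$ to $S(sf')$. The contribution of the second term has $\nu$-integral $C\sum|h_n'|^\alpha$. Hence

$$
\int\min(S,S^2)(sf')\,\nu(ds)\le C\|f'\|_q^\alpha .
$$

The terms of (19) with $k\notin[0,L-1]$ thus have a sum bounded uniformly in $L$. The other terms are bounded, and by dominated convergence they approach the value for the full filter when $k$ and $L-k$ are both large. Therefore

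$$
\lim_{L\to\infty}\lim_{\sigma\to0}\frac{\langle F_L\rangle}{L\sigma^\alpha}=c_\alpha(E),\qquad c_\alpha(E)=\int F(sf)\,\nu(ds). \tag{20}
$$

### B. Localization length

To evaluate (20), introduce the matrix

$$
K_{nm}=h_n1_{n=m}+\frac{i\,e^{-i\mu|n-m|}}{2\sin\mu}\,(g_m+Eh_m). \tag{21}
$$

The similar matrix $(1+|n|)^{-2}K_{nm}(1+|m|)^2$ has absolutely summable entries, so it is of trace class. Let $\kappa_j$ be its eigenvalues, with algebraic multiplicity. For a finite filter, only a finite matrix has to be diagonalized.

The pulse $sf$ has $v_n=s(g_n+Eh_n)/(1+sh_n)$. Hence (9) gives

$$
a(sf)\prod_n(1+sh_n)=\det(1+sK)=\prod_j(1+s\kappa_j).
$$

By (6), this entire function of $s$ is bounded by $\prod_n(1+C|s||f_n|)$. It has order zero, so $\sum_j|\kappa_j|^q<\infty$ for all $q>0$. We may therefore integrate

$$
F(sf)+F(-sf)=\sum_j\log|1-s^2\kappa_j^2|-\sum_n\log|1-s^2h_n^2|
$$

term by term, using the Mellin integral

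$$
\frac\alpha2\int_0^\infty\log|1+s^2x|\,\frac{ds}{s^{1+\alpha}}=\frac{\pi}{2\sin(\pi\alpha/2)}\operatorname{Re}x^{\alpha/2}.
$$

The power is the principal one, and its real part is continuous across the negative axis. We find

$$
c_\alpha=\frac{\pi\,\Theta_\alpha}{2\sin(\pi\alpha/2)},\qquad
\Theta_\alpha=\operatorname{Re}\sum_j(-\kappa_j^2)^{\alpha/2}-\cos\frac{\pi\alpha}2\sum_n|h_n|^\alpha. \tag{22}
$$

Together with (15) and (20), this proves the following. **For a causal filter, $0<\alpha<2$, and every $E$ with $\mu/\pi$ irrational,**

$$
\boxed{\ \lambda(E)=\frac{\pi\sigma^\alpha}{2\sin(\pi\alpha/2)}\operatorname{Re}\operatorname{Tr}\Big[(-K^2)^{\alpha/2}-(-h^2)^{\alpha/2}\Big]+o(\sigma^\alpha).\ } \tag{23}
$$

The trace stands for the sums over eigenvalues in (22).

### C. Discussion of the results

*Finite variance.* Comparing the $s^2$ terms of $F(sf)$ with (8) gives

$$
\Theta_2=\frac{|\hat g(2\mu)+E\hat h(2\mu)|^2}{4\sin^2\mu},\qquad \hat g(x)=\sum_ng_ne^{-inx}.
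$$

For noise of finite variance, (1) therefore reads $\lambda\simeq\frac12\sigma^2\langle\omega^2\rangle\Theta_2$. The pair-correlator formula is the $\alpha=2$ member of the family of traces $\Theta_\alpha$.

*Cauchy tails.* At $\alpha=1$ we have $\Theta_1=\sum_j|\operatorname{Im}\kappa_j|$. If $h=0$ and $g\ge0$, then all $\operatorname{Im}\kappa_j\ge0$, because $\operatorname{Im}G$ is positive semidefinite. So $\Theta_1=\sum g_n/(2\sin\mu)$, the weak-disorder limit of the correlated Lloyd model [12].

Formula (23) needs no sign condition. For example, $\delta_n=\sigma(\omega_n-\omega_{n-1})$ and $\epsilon_n=0$ give two eigenvalues with $-\kappa^2=e^{i(\pi/2-\mu)}/(2\sin\mu)$, so that

$$
\Theta_\alpha=2(2\sin\mu)^{-\alpha/2}\cos\Big[\frac\alpha2\Big(\frac\pi2-\mu\Big)\Big].
$$

*Proportional disorder.* For $\epsilon_n=\sigma\omega_n$ and $\delta_n=\beta\epsilon_n$,

$$
\Theta_\alpha=\frac{\cos[\alpha(\pi/2-y)]}{\cos^\alpha y}-\cos\frac{\pi\alpha}2,\qquad\tan y=\frac{|E+\beta|}{2\sin\mu}.
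$$

The transparent energy $E=-\beta$ of [4] survives. For $\alpha<2$, however, the coefficient vanishes there linearly, whereas for $\alpha=2$ it vanishes quadratically.

*Absence of windows.* Suppose that $c_\alpha(E)=0$. By (20), $|a(sf)|=1$ for all real $s$ away from the poles. Thus

$$
\prod_j(1+s\kappa_j)(1+s\bar\kappa_j)=\prod_n(1+sh_n)^2 .
$$

The nonzero $\kappa_j$ are then the nonzero $h_n$, with multiplicity, so $a(sf)=1$ identically in $s$. The term linear in $s$ gives $\sum g_n+E\sum h_n=0$. Hence **$c_\alpha$ vanishes at no more than one energy, unless $\sum g_n=\sum h_n=0$.**

In all cases, **$c_\alpha(E)>0$ for almost every $E$.** For small real $s$, the determinant (9) is analytic in $\operatorname{Im}E>0$ and continuous up to $(-2,2)$. If it equals 1 on a set of positive measure, the boundary uniqueness theorem makes it equal to 1 everywhere. Then $b=0$, so $\hat g(2\mu)+2\cos\mu\,\hat h(2\mu)=0$ for all $\mu$. Replacing $\mu$ by $\pi-\mu$ and conjugating changes the sign of the second term. This forces $f=0$, which was excluded.

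## IV. Band-limited disorder

A transparency window is an open interval of energies on which $\Theta_2=0$. The band-limited filters used to create one are not causal. We treat them for diagonal disorder, $h=0$, after averaging over the energy with a test function $\chi\in C_c^\infty(-2,2)$.

### A. Complex energies

For a real, finitely supported $\delta$, let $\mathcal L(\delta)=\log\det(1+G\delta)$ at the energy $E+i\eta$, $0<\eta\le1$, with $\mathcal L(0)=0$. The determinant has no zeros there because the Hamiltonian is self-adjoint. The function $\mathcal L$ is continuous down to $\eta=0$, where $\operatorname{Re}\mathcal L=F$.

Let $\mathcal G$ be the full resolvent. Derivatives with respect to the site energies are $\partial_n\mathcal L=\mathcal G_{nn}$ and $\partial_n\partial_m\mathcal L=-\mathcal G_{nm}^2$.

We use two standard facts. The first is the Combes–Thomas bound [18]: $|\mathcal G_{nm}|\le2\eta^{-1}e^{-c\eta|n-m|}$, for any real potential on any interval. The second concerns a function $X$ analytic above $(-2,2)$ and continuous up to it [19]:

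$$
|X(E+i\eta)|\le D\eta^{-9}\ \text{ for }0<\eta\le1\quad\Longrightarrow\quad\Big|\int\chi X\,dE\Big|\le C_\chi D. \tag{24}
$$

### B. Infinite variance

For $n<m$, the resolvent identity gives

$$
|\mathcal G_{nm}|=\frac{|\mathcal G'_{n+1,m-1}|}{|\delta_n-w_1|\,|\delta_m-w_2|}.
$$

Here $\mathcal G'$ is the resolvent on $[n+1,m-1]$, and the numerator is 1 if $m=n+1$. The self-energies satisfy $\operatorname{Im}w_{1,2}\ge\eta$. The first is independent of $\delta_n$, and the second is independent of both $\delta_n$ and $\delta_m$.

Put $d_n=\min(1,|\delta_n|)$. Since $|\int_0^{\delta_n}|t-w_1|^{-2}dt|\le\pi\eta^{-2}d_n$, and likewise at site $m$,

$$
\Big|\int_0^{\delta_m}\!\!\int_0^{\delta_n}\partial_n\partial_m\mathcal L\Big|\le C\eta^{-9}\frac{d_nd_m}{(m-n)^3}.
$$

Let $I$ and $J$ be adjacent intervals. Switching on their sites one at a time writes $\mathcal L(\delta1_{I\cup J})-\mathcal L(\delta1_I)-\mathcal L(\delta1_J)$ as a sum of such double integrals over $n\in I$, $m\in J$. We apply (24) to each realization and use $\langle d_nd_m\rangle\le C\tau$. It follows that $\int\chi\langle F_L\rangle dE$ is additive in $L$ up to an error $C_\chi\tau$. Joining $N$ blocks and letting $N\to\infty$, we obtain

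$$
\Big|\int\chi\Big(\lambda-\frac{\langle F_L\rangle}L\Big)dE\Big|\le\frac{C_\chi\tau}L. \tag{25}
$$

This averaged form of (15) holds for every stationary diagonal disorder satisfying (4), with no mixing assumption. For $\alpha<2$, (20), (25) and dominated convergence in $E$ give $\sigma^{-\alpha}\int\chi\lambda\to\int\chi c_\alpha$ for every filter, causal or not.

### C. Finite variance

Let now $2<\alpha<4$. Write $s_k=\sigma\omega_k$, and let $g^{(k)}$ be the sequence $g_{n-k}$ restricted to $0\le n<N$. We regard $\mathcal L(\sum s_kg^{(k)})$ as a function of the $s_k$.

For $j\neq k$, its derivative $\partial_{s_j}^2\partial_{s_k}^2$ is a sum of six traces. Each contains four resolvents, one of which appears in the factor $g^{(j)}\mathcal Gg^{(k)}$. The trace norm of this factor is at most the sum of the moduli of its entries. Therefore

$$
|\partial_{s_j}^2\partial_{s_k}^2\mathcal L|\le C\eta^{-6}Q_{jk},\qquad
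Q_{jk}=\sum_{n,m=0}^{N-1}\frac{|g_{n-j}||g_{m-k}|}{(1+|n-m|)^2},\qquad\sum_{j,k}Q_{jk}\le CN.
$$

Let $\Lambda=\int\chi F_N\,dE$. Let $\nabla_k$ denote the average over $\pm s_k$ minus the value at $s_k=0$. By (24), $|\nabla_j\nabla_k\Lambda|\le C_\chi s_j^2s_k^2Q_{jk}$, whatever the other variables.

We now switch on the $s_k$ in order, as in Lindeberg's replacement method. In the $k$-th increment we switch on the earlier variables in the same way. Since the noise is symmetric,

$$
\Big|\langle\Lambda\rangle-\sum_k\int\chi\langle F(s_kg^{(k)})\rangle dE\Big|\le C_\chi\sum_{j<k}\langle s_j^2\rangle\langle s_k^2\rangle Q_{jk}\le C_\chi N\sigma^4 .
$$

This is derived for finitely many $k$, and extends to all of them because $F\le C\sum|\delta_n|$. Divide by $N$ and let $N\to\infty$. The boundary terms disappear as in (20), now because $\langle F(s_kg')\rangle\le C\sigma^2\|g'\|_1^2$ for every restriction $g'$ of $g$. Hence

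$$
\int\chi\lambda\,dE=\int\chi\,\langle F(\sigma\omega_0g)\rangle\,dE+O(\sigma^4). \tag{26}
$$

Inside a window, the linear term of $b$ in (8) vanishes, so $F(sg)\le C\min(s^4,|s|)$. Dominated convergence then gives $\sigma^{-\alpha}\langle F(\sigma\omega_0g)\rangle\to\int F(sg)\nu(ds)=c_\alpha(E)$.

Formula (22) also remains valid there. For $2<\alpha<4$ the Mellin integral has the same value once $s^2\operatorname{Re}x$ is subtracted from the logarithm, and the subtracted terms add up to $s^2\Theta_2=0$.

We have proved that, **for diagonal disorder (16) with any filter,**

$$
\boxed{\ \int\chi\lambda\,dE=\frac{\pi\sigma^\alpha}{2\sin(\pi\alpha/2)}\int\chi\,\Theta_\alpha\,dE+o(\sigma^\alpha).\ } \tag{27}
$$

**This holds for all $\chi$ if $0<\alpha<2$, and for $\chi$ supported in a window if $2<\alpha<4$.**

The positivity argument of Section III C applies unchanged, so the leading term is strictly positive for $\chi\ge0$, $\chi\not\equiv0$. For $\alpha<2$, localization is of the same order inside and outside the window. For $2<\alpha<4$, the window closes at the order $\sigma^\alpha$, which dominates the fourth order found for light tails [6,7].

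## IV. Strong (correlated) disorder {#strong}

Let $\epsilon_n=Wx_n$ and $\delta_n=\beta\epsilon_n$, with $|\beta|<2$ and $W\to\infty$. The energy $E\ne-\beta$ may be any fixed real number. We assume that:

- $x_n$ is stationary, with summable maximal correlation coefficients;
- $x_0$ has a bounded density $p$, continuous at 0;
- each pair $(x_0,x_k)$, $k\ne0$, has a bounded density.

This includes the independent box distribution of [4], and Gaussian sequences with a smooth positive power spectrum [20].

Equation (3) can be rewritten as

$$
\phi_{n+1}+\phi_{n-1}+\tilde v_n\phi_n=-\beta\phi_n,\qquad\tilde v_n=-\frac{E+\beta}{1+Wx_n}.
$$

This is a chain with the diagonal disorder $\tilde v_n$ at the energy $-\beta$, so we now define $\mu$ by $2\cos\mu=-\beta$. The density of $\tilde v_n$ at $t$ is at most $C/(Wt^2)$, and $W$ times this density tends to $p(0)|E+\beta|/t^2$. Hence (4) and (M) hold with $\tau=C/W$.

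Two sites of a block both exceed a fixed threshold with probability $O(W^{-2})$. The cutoffs used after (19) therefore give

$$
W\langle\Phi\rangle\to p(0)|E+\beta|\sum_{n=0}^{L-1}\int\Phi(te_n)\,\frac{dt}{t^2}
$$

for continuous $\Phi$ with $|\Phi|\le C\min(S,S^2)$. Here $e_n$ is a unit potential at site $n$.

For a single site, $F=\frac12\log(1+A^2)$ with $A=t/(2\sin\mu)$, and $R$ equals $A/(1+iA)$ times a constant phase. Now

$$
\int\frac{\log(1+A^2)}{2A^2}\,dA=\pi,\qquad\int\frac{A^{k-2}}{(1+iA)^k}\,dA=0\quad(k\ge2),
$$

where the second integral is found by closing the contour in the lower half-plane. It shows that (R) holds for every $\mu$, including rational $\mu/\pi$. The first integral and (15) then give, **for every $|\beta|<2$,**

$$
\boxed{\ \lambda=\frac{\pi\,p(0)\,|E+\beta|}{W\sqrt{4-\beta^2}}+o(W^{-1}).\ } \tag{28}
$$

The correlations have dropped out, in contrast with (1). For the independent box distribution, where $p(0)=1$, an approximate argument in [4] gave the coefficient of $|E+\beta|/W$ as

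$$
2\int_2^\infty\frac{\xi^2+\beta^2}{(\xi^2-\beta^2)^2}\operatorname{arccosh}\frac\xi2\,d\xi .
$$

An integration by parts shows that this equals $\pi/\sqrt{4-\beta^2}$. That estimate is therefore asymptotically exact.

## VI. Concluding remarks

Equation (15) gives the leading term of the inverse localization length for correlated diagonal and off-diagonal disorder under a logarithmic moment condition. The weak- and strong-disorder laws of [4] both follow from it, the latter now for correlated sequences as well.

For filtered noise with tail index $\alpha<2$, the power spectrum is replaced by the trace (23). Unlike the power spectrum, this trace cannot vanish on an interval of energies. The quality of a designed window therefore depends on the tails of the noise: by (27), it closes at order $\sigma^\alpha$ even for $2<\alpha<4$, where all pair correlators exist.

Formula (23) is proved at individual energies for causal filters and irrational $\mu/\pi$. For non-causal filters we have proved only its energy average, and only for diagonal disorder. The band edges, the marginal indices $\alpha=2$ and $\alpha=4$, and slowly decaying filters are not covered.
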